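# Weak cooperation does not split the phase transition of long-range contact processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cooperative contact process has two critical death rates: one for survival from a single site, and one for the existence of a nontrivial invariant law. Latz and Swart conjectured that for the nearest-neighbor process these coincide when cooperation is weak. We prove the long-range version of this conjecture. Our result covers power-law and exponentially decaying infection kernels in every dimension, and holds on arbitrary countable groups. We also prove equality for the nearest-neighbor process after adding long-range infections whose total rate is any fixed power of the cooperation parameter. In both settings we obtain sharpness of the transition and convergence to the upper invariant law. The strictly nearest-neighbor case remains open.

## 1 Introduction and main results

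### 1.1 Cooperative contact processes on countable groups

Let $\Lambda$ be a countably infinite group with unit element $0$. For $A\subset\Lambda$, write $A+j:=A\cup\{j\}$ and $A-j:=A\setminus\{j\}$. We study a process $(X_t)_{t\ge0}$ of infected sets, driven by three kinds of maps.

- *Death*, at rate $\delta>0$: remove $j$.
- *Branching*, at rate $a(i,j)$: add $j$ if $i$ is infected.
- *Cooperative branching*, at rate $c(i,i',j)$: add $j$ if both $i$ and $i'$ are infected.

The rates are nonnegative and invariant under left multiplication. For some *cooperation parameter* $\alpha\in[0,\frac12]$, they satisfy

$$
a(i,i)=c(i,i,j)=0,\qquad \sum_j a(0,j)=1,\qquad c(i,i',j)\le\alpha\,a(i,j)\,a(i',j). \tag{1.1}
$$

By invariance, the columns of $a$ also sum to one. A healthy site $j$ is infected at rate

$$
b_j(A):=\sum_{i\in A}a(i,j)+\sum_{i,i'\in A}c(i,i',j).
$$

We construct the process by applying the maps at the times of independent Poisson processes (see [LS23]). We write $X^A$ for the process started in $A$, and $P_t$ for the semigroup. The process is increasing in $A$ and decreasing in $\delta$. The law of $X^\Lambda_t$ decreases to the upper invariant law $\bar\nu$. Put

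$$
m_t:=E|X^{\{0\}}_t|,\qquad \rho_t:=P[0\in X^\Lambda_t],\qquad \rho:=\lim_{t\to\infty}\rho_t,\qquad \theta:=P[X_t^{\{0\}}\ne\emptyset\ \forall t].
$$

With $\sup\emptyset:=0$, the two critical points are

$$
\delta_{\rm c}:=\sup\{\delta:\rho>0\},\qquad \delta'_{\rm c}:=\sup\{\delta:\theta>0\}.
$$

A law on subsets of $\Lambda$ is *homogeneous* if it is invariant under left multiplication, and *nontrivial* if it does not charge $\emptyset$. The product law with density $h$ is denoted by $\pi_h$.

### 1.2 Finite and infinite survival

For the contact process ($c=0$), additive duality links finite and infinite populations. It underlies Harris' theorem [Har76] that $\bar\nu$ attracts all nontrivial homogeneous laws. Sharpness of the transition on general groups is proved in [AJ07, Swa18]. Campailla and Swart [CS26] recently extended sharpness to a general class of additive systems, and deduced equality of the two critical points for the two-stage contact process.

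Cooperation destroys additivity, and much less is then known. For finite-range attractive systems on $\mathbb Z^d$, the block construction of [BG94] gives $\delta'_{\rm c}\le\delta_{\rm c}$ (compare [Fox15]). Sharpness for monotone absorbing systems is proved in [BDM25], and some one-dimensional cooperative models are treated through edge speeds in [Dur26]. These results do not give $\delta_{\rm c}\le\delta'_{\rm c}$ in dimensions $d\geq2$.

Latz and Swart [LS23] study the nearest-neighbor process on $\mathbb Z^d$. Their conjectured phase diagram, based on simulations in $d=2$, has $\delta'_{\rm c}=\delta_{\rm c}$ for weak cooperation and $\delta'_{\rm c}<\delta_{\rm c}$ for strong cooperation. Comparison with contact processes shows only that the two points approach each other as cooperation tends to zero. To prove equality, one needs estimates that remain valid arbitrarily close to criticality.

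### 1.3 Results

Write $a^2$ for the matrix square of $a$. Our condition on the kernel is that for some $M<\infty$,

$$
a(i,j)>0\quad\text{and}\quad a^2(i,j)\le M a(i,j)\qquad(i\ne j). \tag{1.2}
$$

On $\mathbb Z^d$ this holds whenever $a(0,j)\asymp |j|^{-s}e^{-\gamma|j|}$ for $j\neq 0$, with $s>d$ and $\gamma\ge0$. Indeed, two steps from $0$ to $j$ have total length at least $|j|$, and one of them has length at least $|j|/2$.

**Theorem 1.1 (A single phase transition).** *Assume (1.2) and $\alpha\le 1/(12M+30)$. Then $\delta'_{\rm c}=\delta_{\rm c}$. Moreover:*

**(a)** *If $\delta>\delta_{\rm c}$, then $m_t$ and $\rho_t$ decay exponentially.*

**(b)** *If $\delta<\delta_{\rm c}$, then $\theta\ge1-\delta/\delta_{\rm c}$ and $\rho\ge 1-\delta/\delta_{\rm c}$.*

**(c)** *If $\delta<\delta_{\rm c}$, then $\mu P_t\Rightarrow\bar\nu$ for every nontrivial homogeneous law $\mu$. In particular, $\bar\nu$ is the only nontrivial homogeneous invariant law.*

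The long-range part of the kernel may be far weaker than the cooperation. Let $a_0$ be the kernel of simple random walk on $\mathbb Z^d$. Let $a_1$ be any invariant probability kernel that vanishes on the diagonal and satisfies (1.2).

**Theorem 1.2 (Almost nearest-neighbor processes).** *Fix $d$, $a_1$, $n\ge1$ and $\delta_0>0$. There is an $\alpha_0>0$ such that the following holds. If*

$$
a=(1-\sigma)a_0+\sigma a_1,\qquad 0<\alpha\le\alpha_0,\qquad \alpha^n\le\sigma\le\tfrac12,
$$

*then $\delta_{\rm c}'=\delta_{\rm c}$, parts (a) and (b) of Theorem 1.1 hold, and part (c) holds for $\delta_0\le\delta<\delta_{\rm c}$.*

Up to a change of time scale and of the parameter $\alpha$, the model of [LS23] corresponds to $\sigma=0$. Its conjectured equality of critical points therefore holds after a perturbation of the rates of order $\alpha^n$, for any $n$.

### 1.4 Methods

An increasing set function $F$ is *submodular* if $A\mapsto F(A+y)-F(A)$ is decreasing for every $y$. Cooperative birth rates are not submodular. Our main observation is that the semigroup nevertheless keeps suitable functions submodular, for all time.

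Let $a_*:=a$ in the setting of Theorem 1.1 and $a_*:=a_1$ in that of Theorem 1.2. Put $w_*(j):=1_{\{j=0\}}+a_*(j,0)$, so that $w_*(0)=1$ and $\sum_jw_*(j)=2$. Throughout, $w$ is either $w_*$ or the constant function $1$. In both cases,

$$
aw\le Ww. \tag{1.3}
$$

In Theorem 1.1 we take $W:=M+1$. In Theorem 1.2 we take $W:=K_0(M+1)$, where $M$ is the constant of $a_1$ and $K_0\geq1$ satisfies $a_0\le K_0a_1$. This does not depend on $\sigma$. Define

$$
f_w(A):=\sum_{j\in A}w(j)+\frac1{2W}\sum_{i\in A,\ j\notin A}a(i,j)w(j). \tag{1.4}
$$

For finite $\Delta\subset\Lambda$, let $P^\Delta_t$ be the semigroup of the process on subsets of $\Delta$, in which sites outside $\Delta$ are kept healthy. In the Poisson construction, these processes increase to $X$ as $\Delta\uparrow\Lambda$. Call a death rate $\delta$ *good* if $P_t^\Delta f_w$ is submodular for all $t$, all $\Delta$ and both choices of $w$.

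**Proposition 1.3 (Preservation of submodularity).** *In the setting of Theorem 1.1, every $\delta\in(0,2]$ is good. In the setting of Theorem 1.2, with $\alpha_0$ small enough, every $\delta\in[\delta_0,2]$ is good.*

Submodularity allows us to bound infinite populations in terms of finite ones.

**Lemma 1.4 (First moment estimates).** *If $\delta$ is good, then $\rho_t\le3m_t$. Moreover, either $m_t$ decays exponentially or $\inf_tm_t>0$.*

Next, lower bounds on first moments become lower bounds on probabilities when the death rate is reduced.

**Proposition 1.5 (Lowering the death rate).** *Let $0<\delta<\delta_1$.*

**(a)** *Assume that $\delta_1$ is good. If $\inf_tm_t(\delta_1)>0$, then $\theta(\delta)>0$. If $m_t(\delta_1)\to\infty$, then $\theta(\delta)\ge1-\delta/\delta_1$.*

**(b)** *If $m_t(\delta_1)\to\infty$, then the process with death rate $\delta$ satisfies*

$$
\limsup_{t\to\infty}P^{\pi_h}[0\in X_t]\ge1-\delta/\delta_1\qquad(0<h\le1).
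$$

The link between the two parts is the following dichotomy.

**Lemma 1.6 (Extinction versus unbounded growth).** *Almost surely, $X^{\{0\}}$ dies out or $|X_t^{\{0\}}|\to\infty$. In particular, $\theta>0$ implies $m_t\to\infty$.*

The bound in Proposition 1.5 (b) does not depend on $h$. This is what we need for part (c) of the theorems.

**Proposition 1.7 (Convergence to the upper invariant law).** *Assume that $\delta$ is good and $\inf_{h>0}\sup_tP^{\pi_h}[0\in X_t]>0$. Then $\mu P_t\Rightarrow\bar\nu$ for every nontrivial homogeneous $\mu$.*

**Proof of Theorems 1.1 and 1.2.** Let $\delta_*$ be the supremum of the death rates for which $m_t$ does not decay exponentially. Since $\sum_jb_j(A)\le\frac32|A|$, we have $\delta_*\le\frac32$. In Theorem 1.2 we may take $\delta_0$ below the critical death rate of the contact process with kernel $a_0/2$, which is positive [Har74]. Then $\delta_*>\delta_0$.

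Every $\delta\in(\delta_*,2]$ is good, so $m_t$ and $\rho_t$ decay exponentially by Lemma 1.4. By monotonicity this holds for all $\delta>\delta_*$, and then $\theta=\rho=0$.

Now let $\delta<\delta_*$, and choose good rates $\delta_1,\delta_2$ with $\delta<\delta_1<\delta_2<\delta_*$. Lemma 1.4 gives $\inf_tm_t(\delta_2)>0$, so $\theta(\delta_1)>0$ by Proposition 1.5 (a). By Lemma 1.6, $m_t(\delta_1)\to\infty$. Apply both parts of Proposition 1.5 and let $\delta_1\uparrow\delta_*$. This gives

$$
\theta\ge1-\delta/\delta_*,\qquad \rho\ge\limsup_{t\to\infty}P^{\pi_h}[0\in X_t]\ge1-\delta/\delta_*\quad(h>0).
$$

Hence $\delta_{\rm c}=\delta'_{\rm c}=\delta_*$, and (a) and (b) hold. Proposition 1.7 yields (c). ∎

### 1.5 Discussion and open problems

Mossel and Roch [MR10] proved that submodularity passes from local rules to global influence in threshold models. Liggett [Lig06] used submodular birth rates to preserve conditional association. In both works the local rules are themselves submodular. Here they are not, and the defect has to be absorbed by a strict form of submodularity that the dynamics regenerates.

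Proposition 1.5 is a finite-time variant of Swart's method [Swa18, CS26] of turning a harmonic function into a bounded subharmonic function for a smaller death rate. We apply it to the process and to Gray's monotone dual [Gra86, LS23].

Two problems are not solved here.

1. Prove Theorem 1.2 for $\sigma=0$. By Lemma 2.2 below, it would suffice to find an increment bound that is uniform in small $\alpha$ and in $\delta\in[\delta_0,2]$.
2. Determine the behavior at $\delta=\delta_{\rm c}$. We do not prove that $\theta$ or $\rho$ vanishes there.

### 1.6 Outline

Section 2 proves Proposition 1.3. Section 3 proves Lemmas 1.4 and 1.6 and Proposition 1.5. Section 4 proves Proposition 1.7.

## 2 Preservation of submodularity

### 2.1 The evolution of increments

Fix $\delta\in(0,2]$, a finite set $\Delta$ and a weight $w$. In this section all sites lie in $\Delta$, and $G$ is the generator of $P_t^\Delta$. Put $F_t:=P^\Delta_tf_w$ and

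$$
g^t_y(A):=F_t(A+y)-F_t(A),\qquad s^t_y(A):=\sum_xa(y,x)g^t_x(A).
$$

Note that $g_y^t(A)=0$ for $y\in A$. We often drop $t$, and use a dot for the time derivative.

For $y\notin A$ set $b_x^y(A):=b_x(A+y)-b_x(A)$. By (1.1), for distinct $y,z\notin A$,

$$
b_x\le2,\qquad a(y,x)\le b^y_x(A)\le2a(y,x),\qquad b^y_x(A+z)\le b^y_x(A)+2\alpha\,a(y,x)a(z,x). \tag{2.1}
$$

From (1.4), for $y\notin A$,

$$
g^0_y(A)=w(y)\Big(1-\frac1{2W}\sum_{i\in A}a(i,y)\Big)+\frac1{2W}\sum_{j\in\Lambda\setminus(A+y)}a(y,j)w(j).
$$

Together with (1.3), this gives for distinct $y,z\notin A$

$$
\begin{gathered}
\tfrac12w(y)\le g^0_y(A)\le\tfrac32w(y),\qquad s^0_y(A)\le3Wg_y^0(A),\\
g^0_y(A)\ge\Big(1+\frac{a(z,y)}{3W}\Big)g^0_y(A+z).
\end{gathered}\tag{2.2}
$$

**Lemma 2.1 (Evolution of increments).** *For $y\notin A$ put $J_y(A):=\sum_xb^y_x(A)g_x(A+y)$. Then, for all $y$ and $A$,*

$$
\dot g_y(A)=Gg_y(A)-\delta g_y(A-y)+1_{\{y\notin A\}}J_y(A). \tag{2.3}
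$$

*If $y\notin A$, then $g_y(A)>0$. If in addition $F_t$ is submodular, then*

$$
s_y(A)-g_y(A)\le J_y(A)\le2s_y(A). \tag{2.4}
$$

**Proof.** For $y\in A$ both sides of (2.3) vanish. For $y\notin A$, expand $GF(A+y)-GF(A)$, using

$$
g_x(A+y)-g_x(A)=g_y(A+x)-g_y(A). \tag{2.5}
$$

A birth at $x\neq y$ contributes $b_x(A)\{g_y(A+x)-g_y(A)\}+b_x^y(A)g_x(A+y)$. A death at $x\in A$ contributes $\delta\{g_y(A-x)-g_y(A)\}$. The site $y$ contributes $-(b_y(A)+\delta)g_y(A)$. These add up to (2.3).

Since $F_t$ is increasing, $g\ge0$. Thus (2.3) gives $\dot g_y(A)\ge-Cg_y(A)$ for $y\notin A$, and positivity follows from (2.2).

The upper bound in (2.4) follows from (2.1) and submodularity. For the lower bound, (2.5) gives $g_x(A+y)\ge g_x(A)-g_y(A)$. ∎

### 2.2 A criterion

Call $V>3W$ an *increment bound* if, for all $\Delta$, $w$ and $t$ such that $F_r$ is submodular for every $r\le t$,

$$
s^t_y(A)\le Vg^t_y(A)\qquad(y\notin A). \tag{2.6}
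$$

**Lemma 2.2 (Strict submodularity).** *If $V$ is an increment bound and $\alpha\le1/(4V+14)$, then $\delta$ is good.*

**Proof.** Let $\kappa:=1/(2V+7)$, so that $2\alpha\le\kappa<1/(3W)$. For distinct $y,z\notin A$ put

$$
R_{yz}(A):=g_y(A)-\big(1+\kappa a(z,y)\big)g_y(A+z).
$$

By (2.2), these finitely many quantities are strictly positive at time zero. It suffices to show that they remain so. Suppose that $t$ is the first time at which one of them, $R_{yz}(A)$, vanishes. Then $F_r$ is submodular for $r\le t$, so (2.6) holds at time $t$.

Write $\gamma:=1+\kappa a(z,y)\le2$. For $B\subset\Delta\setminus\{y,z\}$ put $u(B):=g_y(B)$ and $v(B):=g_y(B+z)$. Let $G'$ be the generator of the process on subsets of $\Delta\setminus\{y,z\}$. At the configuration $A$, formula (2.3) gives

$$
\begin{aligned}
\dot u&=G'u-b_z(A)(u-v)-\big(\delta+b_y(A)\big)u+J_y(A),\\
\dot v&\le G'v+\delta(u-v)-\big(\delta+b_y(A)+a(z,y)\big)v+J_y(A+z).
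\end{aligned}
$$

In the second line we used that $b_x(A+z)\ge b_x(A)$, that $v$ is decreasing, and that $b_y(A+z)\ge b_y(A)+a(z,y)$.

Since $A$ minimizes $R_{yz}$, we have $G'R_{yz}(A)\ge0$. Also $u-v=\kappa a(z,y)v$ and $b_z(A)+\gamma\delta\le6$. Therefore

$$
\dot R_{yz}(A)\ge(1-6\kappa)a(z,y)v+J_y(A)-\gamma J_y(A+z). \tag{2.7}
$$

For $x\notin A+y+z$, the inequality $R_{xz}(A+y)\ge0$, formula (2.1) and $2\alpha\le\kappa$ give

$$
\begin{aligned}
b^y_x(A)g_x(A+y)&\ge b^y_x(A)\big(1+\kappa a(z,x)\big)g_x(A+y+z)\\
&\ge b^y_x(A+z)g_x(A+y+z).
\end{aligned}
$$

This is the step that absorbs the cooperation. Summing over $x$ gives $J_y(A)\ge J_y(A+z)$. By (2.4) and (2.6),

$$
J_y(A)-\gamma J_y(A+z)\ge-\kappa a(z,y)J_y(A+z)\ge-2\kappa Va(z,y)v.
$$

Inserting this in (2.7), we find $\dot R_{yz}(A)\ge\{1-\kappa(2V+6)\}a(z,y)v>0$. This is impossible at a first zero. ∎

### 2.3 Increment bounds

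**Lemma 2.3 (Long-range kernels).** *In the setting of Theorem 1.1, $V=3M+4$ is an increment bound.*

**Proof.** Put $Q_y:=Vg_y-s_y$. By (2.2), at time zero $Q_y(A)>0$ whenever $y\notin A$. Suppose that one of these quantities vanishes for the first time while $F$ is still submodular. By (2.3), (2.4) and (1.2), at that time and configuration,

$$
\begin{aligned}
\dot g_y&\ge Gg_y-\delta g_y+s_y-g_y,\\
\dot s_y&\le Gs_y-\delta s_y+2\sum_xa^2(y,x)g_x\le Gs_y-\delta s_y+2(Ms_y+g_y).
\end{aligned}
$$

Every jump from $A$ leads to a configuration where $Q_y\ge0$, except for the birth at $y$. That birth has rate at most $2$, and $Q_y(A+y)=-s_y(A+y)\ge-s_y(A)$. Hence $GQ_y(A)\ge-2s_y(A)$. Since $s_y(A)=Vg_y(A)>0$,

$$
\dot Q_y(A)\ge(V-2M-3-2/V)\,s_y(A)>0,
$$

which is a contradiction. ∎

For Theorem 1.2 this argument would give a bound of order $1/\sigma$. We improve it by following the process over a unit time interval. We use Harris' theorem [Har77] that an attractive spin system started in a deterministic state has positive correlations at each time.

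**Lemma 2.4 (Kernels with a weak tail).** *In the setting of Theorem 1.2, there is a constant $C$, depending only on $W,\delta_0$ and $n$, such that $C\sigma^{-1/(2n)}$ is an increment bound for all $\delta\in[\delta_0,2]$.*

**Proof.** Matrices are restricted to $\Delta$, and $C$ may change from line to line. Assume submodularity up to time $t$ and fix $y\notin A$. Let $X$ be the process in $\Delta$ started in $A$. For $0\le r\le\tau:=t\wedge1$ put

$$
\psi_x(r):=E[g^{t-r}_x(X_r)],\qquad q_x(r):=P[x\notin X_r].
$$

By (2.3),

$$
-\psi_x'(r)=E\big[1_{\{x\notin X_r\}}J_x(X_r)-\delta g_x(X_r-x)\big].
$$

By (2.4), $-\psi'\le2a\psi$, and hence

$$
s^t_y(A)=(a\psi(0))_y\le\big(ae^{2a}\psi(\tau)\big)_y. \tag{2.8}
$$

The functions $1_{\{x\notin B\}}$, $s_x(B)$ and $g_x(B-x)$ are decreasing in $B$. Positive correlations and (2.4) therefore give

$$
E[1_{\{x\notin X_r\}}J_x(X_r)]\ge q_x(a\psi)_x-\psi_x,\qquad \psi_x\ge q_xE[g_x(X_r-x)].
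$$

Thus, for $r>0$,

$$
-\psi'_x\ge q_x(a\psi)_x-(1+\delta/q_x)\psi_x. \tag{2.9}
$$

The site $y$ is initially healthy, so $q_y\ge e^{-2}$. Integrating (2.9) at $x=y$ yields

$$
g^t_y(A)=\psi_y(0)\ge e^{-18}\Big(\psi_y(\tau)+\int_0^\tau(a\psi(r))_y\,dr\Big). \tag{2.10}
$$

If $t\le1$, then (2.2) gives $\psi(\tau)\le\frac32w$ and $\psi_y(\tau)\ge\frac12e^{-2}w(y)$. In this case (1.3), (2.8) and (2.10) show that $s^t_y(A)\le Cg_y^t(A)$.

Now let $t>1$. Since $q_x'\ge\delta-4q_x$, every $q_x$ is at least $q(r):=\frac\delta4(1-e^{-4r})$. We have $\delta/q=q'/q+4$. By (2.9), the vector $\chi(r):=e^{-5r}\psi(r)/q(r)$ therefore satisfies $-\chi'\ge q\,a\chi$.

Put $\varepsilon:=\delta_0/10$, so that $\varepsilon\le\int_{1/2}^1q$. It follows that $\psi(r)\ge\frac12e^{-5}e^{\varepsilon a}\psi(1)$ for $r\in[\frac14,\frac12]$. By (2.10),

$$
\big((I+ae^{\varepsilon a})\psi(1)\big)_y\le Cg^t_y(A). \tag{2.11}
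$$

It remains to compare the matrices in (2.8) and (2.11). By (1.3) and invariance, entrywise,

$$
a^k\le W^k(I+a_1)\le W^k\sigma^{-1}(I+a).
$$

Splitting the exponential series at any $N\ge0$ gives

$$
ae^{2a}\le\Big\{(2/\varepsilon)^N+W\sigma^{-1}\sum_{k>N}\frac{(2W)^k}{k!}\Big\}\big(I+ae^{\varepsilon a}\big).
$$

Choose $N$ with $(2/\varepsilon)^N\le\sigma^{-1/(2n)}<(2/\varepsilon)^{N+1}$. The remainder of the series decays faster than exponentially in $N$, so it is at most $C(2/\varepsilon)^{-2n(N+1)}\le C\sigma$. The expression in braces is then at most $C\sigma^{-1/(2n)}$. Enlarging $C$ so that $C>3W$ completes the proof. ∎

**Proof of Proposition 1.3.** In the first setting, combine Lemmas 2.2 and 2.3, noting that $4(3M+4)+14=12M+30$. In the second, Lemma 2.4 gives an increment bound $V\le C\alpha^{-1/2}$. Then $\alpha(4V+14)\le1$ for small $\alpha$, and Lemma 2.2 applies. ∎

## 3 Survival

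### 3.1 First moments

We will use that by invariance,

$$
\sum_iP[j\in X^{\{i\}}_t]=\sum_iP[i^{-1}j\in X^{\{0\}}_t]=m_t\qquad(j\in\Lambda). \tag{3.1}
$$

**Proof of Lemma 1.4.** A submodular function that vanishes at $\emptyset$ is subadditive. Letting $\Delta\uparrow\Lambda$, we obtain

$$
P_tf_w(A)\le\sum_{i\in A}P_tf_w(\{i\}).
$$

Also $\sum_{j\in B}w(j)\le f_w(B)\le\frac32\sum_{j\in B}w(j)$. Taking $w=w_*$ and $A=\Lambda$, and using (3.1), gives $\rho_t\le3m_t$.

Next take $w=1$ and put $\tilde m_t:=P_tf_1(\{0\})$. Then

$$
m_t\le\tilde m_t\le\tfrac32m_t,\qquad \tilde m_{s+t}\le m_s\tilde m_t\le\tilde m_s\tilde m_t. \tag{3.2}
$$

Since $\tilde m$ is locally bounded, either $\tilde m_t\ge1$ for all $t$ or $\tilde m_t$ decays exponentially. ∎

### 3.2 An exponential transformation

Consider a Markov chain $Z$ on a finite set, with generator $G_\delta$. It applies certain *up maps* at fixed rates, and certain *down maps* at rate $\delta$ each. Fix $0<\delta<\delta_1$ and put

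$$
\lambda:=\delta/\delta_1,\qquad \vartheta:=\frac{1-\lambda}{\log(1/\lambda)}.
$$

**Lemma 3.1 (Exponential transformation).** *Let $(H_s)_{0\le s\le t}$ solve $\dot H_s=G_{\delta_1}H_s$. Assume that each up map increases $H_s$, and each down map decreases $H_s$, by an amount in $[0,K]$. Then the chain with parameter $\delta$ satisfies*

$$
E^z\big[\lambda^{H_0(Z_{t/\vartheta})/K}\big]\le\lambda^{H_t(z)/K}.
$$

**Proof.** Put $u_s:=\lambda^{H_s/K}$. At a given state, let $U$ be the sum of the increments of $H_s/K$ under up maps, weighted by their rates. Let $D$ be the sum of its decrements under down maps. Then

$$
\dot u_s=-\log(1/\lambda)\,(U-\delta_1D)\,u_s.
$$

By convexity, $\lambda^x-1\le-(1-\lambda)x$ and $\lambda^{-x}-1\le(\lambda^{-1}-1)x$ for $x\in[0,1]$. Hence

$$
G_\delta u_s\le-(1-\lambda)(U-\delta_1D)u_s=\vartheta\dot u_s.
$$

It follows that $u_{t-\vartheta r}(Z_r)$, $0\le r\le t/\vartheta$, is a supermartingale. ∎

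**Proof of Proposition 1.5 (a).** Here $\tilde m_s$ refers to the rate $\delta_1$. Let $K_t:=\sup_{s\le t}\tilde m_s$. Apply Lemma 3.1 to the process in $\Delta\ni0$, with $H_s:=P^\Delta_sf_1$ computed at rate $\delta_1$. By submodularity, its increments at a site $x$ are at most $H_s(\{x\})\le K_t$. Since $H_0(\emptyset)=0$, letting $\Delta\uparrow\Lambda$ gives

$$
P\big[X^{\{0\}}_{t/\vartheta}=\emptyset\big]\le\lambda^{\tilde m_t/K_t}
$$

for the process with death rate $\delta$.

If $\tilde m$ is unbounded, then $\limsup_{t\to\infty}\tilde m_t/K_t=1$, so $\theta(\delta)\ge1-\lambda$. If $\tilde m$ is bounded and bounded away from zero, then the limit superior is positive, so $\theta(\delta)>0$. In view of (3.2), this proves both claims. ∎

**Proof of Proposition 1.5 (b).** Fix a finite $\Delta\ni0$. The monotone dual $(\Phi_r)$ takes values in the increasing $\{0,1\}$-valued functions on subsets of $\Delta$. For each map $\mathsf m$ of the forward process, it jumps from $\Phi$ to $\Phi\circ\mathsf m$ at the rate of $\mathsf m$. The function $E\Phi_r$ solves $\frac d{dr}E\Phi_r=G\,E\Phi_r$, so

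$$
E[\Phi_r(A)]=P_r^\Delta\Phi_0(A). \tag{3.3}
$$

With the semigroup and $m_s$ computed at rate $\delta_1$, put

$$
H_s(\Phi):=\sum_{i\in\Delta}P^\Delta_s\Phi(\{i\}),\qquad K_t:=\sup_{s\le t}m_s.
$$

By linearity in $\Phi$, these functions solve the equation of Lemma 3.1 for the dual chain.

A birth map increases $\Phi(B)$ by at most $1_{\{y\in B\}}$, where $y$ is one of its parents. The death map at $y$ decreases $\Phi(B)$ by at most $1_{\{y\in B\}}$. By (3.1), the corresponding changes of $H_s$ are at most $K_t$.

Define $h_t$ by $1-h_t=\lambda^{1/K_t}$. Note that $H_0(\Phi)$ counts the sites $i$ with $\Phi(\{i\})=1$. Hence a random set $B\subset\Delta$ with product law of density $h_t$ satisfies

$$
P[\Phi(B)=0]\le\lambda^{H_0(\Phi)/K_t}.
$$

Take $\Phi_0(B):=1_{\{0\in B\}}$. Then $H_t(\Phi_0)\uparrow m_t$ as $\Delta\uparrow\Lambda$. Lemma 3.1 and (3.3) now give, at death rate $\delta$,

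$$
P^{\pi_{h_t}}[0\notin X_{t/\vartheta}]\le\lambda^{m_t/K_t}.
$$

Since $m_t\to\infty$, we have $h_t\to0$ and $\limsup_tm_t/K_t=1$. Monotonicity in the initial law completes the proof. ∎

### 3.3 Extinction versus unbounded growth

**Proof of Lemma 1.6.** The argument is classical; see [Swa07, Section 1.2]. From any nonempty finite state, the next jump is a death with probability at least $\delta/(\delta+2)$. From a state with at most $N$ particles, the extinction probability is therefore at least $(\delta/(\delta+2))^N$.

By Lévy's zero-one law, the conditional extinction probability tends to zero almost surely on the event of survival. On that event we must have $|X_t|\to\infty$. The last claim follows from Fatou's lemma. ∎

## 4 Convergence to the upper invariant law

### 4.1 Random subsets

We need a standard property of submodular functions (compare [Lov83]). No independence is assumed between the sites of the random set.

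**Lemma 4.1 (Random subsets).** *Let $F$ be increasing and submodular on the subsets of a finite set, and let $A\subset C$ be fixed. Let $Z$ be a random set with $P[x\in Z]\ge p$ for all $x$. Then*

$$
E\big[F\big(A\cup(C\cap Z)\big)\big]\ge(1-p)F(A)+pF(C).
$$

**Proof.** Enumerate $C\setminus A$ as $x_1,\dots,x_k$ and put $A_l:=A\cup\{x_1,\dots,x_l\}$. Adding the points that lie in $Z$ in this order, we get

$$
F\big(A\cup(C\cap Z)\big)-F(A)\ge\sum_l1_{\{x_l\in Z\}}\{F(A_l)-F(A_{l-1})\}.
$$

Now take expectations. ∎

### 4.2 A zero-one argument

**Proof of Proposition 1.7.** Write $f:=f_{w_*}$ and $F_t:=P_tf$, so that $0\le F_t\le3$. Letting $\Delta\uparrow\Lambda$ shows that submodularity and Lemma 4.1 hold for $F_t$ on arbitrary subsets of $\Lambda$. Put

$$
L:=\lim_{t\to\infty}F_t(\Lambda),\qquad\Psi(\mu):=\liminf_{t\to\infty}\mu(F_t),\qquad \ell:=\inf_{h>0}\Psi(\pi_h)\le L.
$$

We claim that every nontrivial homogeneous $\mu$, with density $p(\mu)$, satisfies

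$$
\Psi(\mu)\ge\ell+p(\mu)(L-\ell). \tag{4.1}
$$

Let $X_0$ have law $\mu$. Fix $\tau>0$ and a finite $N\subset\Lambda\setminus\{0\}$. Let $S$ be the set of sites with no death event during $[0,\tau]$, and put

$$
Y:=X_0\cap S,\qquad Z:=\{j\in S:jN\cap Y\ne\emptyset\}.
$$

Let $B$ be the set of sites $j$ such that, for every $i\in jN$, a branching event from $i$ to $j$ occurs during $[0,\tau]$. Then $B$ has law $\pi_\varepsilon$ for some $\varepsilon>0$, it is independent of $(Y,Z)$, and

$$
X_\tau\supset Y\cup(B\cap Z).
$$

The density of $Y$ is $p:=e^{-\delta\tau}p(\mu)$. The complement of $Z$ has density

$$
\zeta\le2\delta\tau+P[X_0\cap N=\emptyset].
$$

By submodularity,

$$
F_t\big(Y\cup(B\cap Z)\big)\ge F_t(Y\cup B)-\{F_t(B)-F_t(B\cap Z)\}.
$$

Condition on $B$. Apply Lemma 4.1 once to the sets $B\subset\Lambda$ with random set $Y$, and once to $\emptyset\subset B$ with random set $Z$. This gives

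$$
\mu(F_{t+\tau})\ge(1-p)\,\pi_\varepsilon(F_t)+pF_t(\Lambda)-3\zeta.
$$

Hence $\Psi(\mu)\ge(1-p)\ell+pL-3\zeta$. Since $\mu$ is nontrivial and homogeneous, $P[X_0\subset\{0\}]=0$. Letting $\tau\downarrow0$ and $N\uparrow\Lambda\setminus\{0\}$ proves (4.1).

Let $p_*:=\inf_{h>0}\sup_sp(\pi_hP_s)$, which is positive by assumption. Each law $\pi_hP_s$ is nontrivial and homogeneous, and $\Psi(\pi_hP_s)=\Psi(\pi_h)$. Apply (4.1) to these laws, take the supremum over $s$, and then the infimum over $h$. We obtain

$$
\ell\ge\ell+p_*(L-\ell).
$$

Therefore $\ell=L$. By (4.1), $\mu(F_t)\to L$ for every nontrivial homogeneous $\mu$.

Finally, couple the process started in $\mu$ so that $X_t\subset X_t^\Lambda$. By the first inequality in (2.2),

$$
P[0\in X^\Lambda_t\setminus X_t]\le2\{F_t(\Lambda)-\mu(F_t)\}\longrightarrow0.
$$

By homogeneity the same holds at every site, and hence $\mu P_t\Rightarrow\bar\nu$. ∎
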